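\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Mbar}{\overline M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Frobenius Manifolds across the Discriminant and the
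  Tautological Ring modulo Hodge Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that a Frobenius manifold whose tangent algebras are
  generated by one element outside codimension two extends
  canonically, globally and in all genera to a cohomological field
  theory with values in the tautological ring modulo Hodge classes.
  No semisimplicity, Euler vector field or genus one potential is
  assumed, and all of Hertling's types $I_2(m)$ are allowed.

  We also determine exactly which relations remove the poles and the
  monodromy of the Givental--Teleman formula for these manifolds.
  They are generated by Pixton's relations and the Hodge classes.
\end{abstract}

\section{Introduction}

\subsection{Frobenius manifolds}

A Frobenius manifold, in the sense of Dubrovin \cite{Du}, encodes the
genus zero part of a two-dimensional field theory as a family of
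Frobenius algebras. The points where the algebra is not semisimple
form the discriminant. If the manifold is generically semisimple and
just two idempotents collide at a point, then by Hertling \cite{He}
the multiplication near that point has type
$I_2(m) \times A_1^{N-2}$ for some $m \ge 3$.

We call a point \emph{monogenic} if its tangent algebra is generated
by one element. This includes the points of type
$I_2(m) \times A_1^{N-2}$ for every $m$, and all points of all
Frobenius manifolds of dimension at most three. A manifold can be
monogenic everywhere and semisimple nowhere, as is the even quantum
cohomology of the quintic threefold.

\subsection{Cohomological field theories}

A basic problem is to decide how much of a cohomological field theory
(CohFT) \cite{KM} can be built from genus zero. Near a semisimple
point it is solved by Givental's formula \cite{Gi1,Gi2} and Teleman's
classification \cite{Te}. The formula involves integration constants,
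and it can have both poles and monodromy.

Janda \cite{Ja} proved that for $m = 3$ the constants can be chosen so
that the formula extends locally over the discriminant. For $m > 3$
this already fails in genus one. He also gave an example in which
$m = 3$ everywhere but the local extensions do not glue. Extension
over the whole discriminant is known for particular theories, such as
those from singularity theory \cite{Mi} and Gromov--Witten theory
\cite{CI}.

We show that in the monogenic case all obstructions, local and global,
have a single source, the Hodge bundle. Let $J$ be the system of
ideals in the tautological rings generated by the $\lambda$-classes of
the components of boundary strata. By Theorem~\ref{thm:ext}, every
Frobenius manifold that is monogenic outside codimension two has a
canonical extension to a CohFT modulo $J$. By
Theorem~\ref{thm:poly}, its classes are universal polynomials in
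finitely many genus zero correlators and the inverse of one
determinant. The determinant is nonzero whenever the chosen element
generates the algebra. This gives a Givental formula modulo $J$ for
manifolds with no semisimple point at all.

The proof deforms the Frobenius manifold itself. We place it in a
family over a \emph{smooth} base in which everything worse than
$m = 3$ occurs in codimension two. Modulo $J$ the integration
constants disappear, so Janda's local extensions define one function
on the family away from that locus, and Hartogs extension applies. The
family comes from a variant, without Euler field, of the unfolding
construction of Hertling--Manin \cite{HM}. Reducing to codimension one
by Hartogs extension is familiar from the work on singularity theory,
see \cite{Mi}. Here it is applied in the space of all monogenic
Frobenius manifolds.

\subsection{Tautological relations}

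Pandharipande--Pixton--Zvonkine \cite{PPZ} obtained Pixton's relations
\cite{Pi} from the poles of the formula for Witten's $3$-spin class.
Janda \cite{Ja} showed that any point with $m = 3$ produces the same
relations. Genlik--Janda \cite{GJ} have since derived the negative
$r$-spin relations from Pixton's. On the other hand, relations outside
Pixton's ideal have recently been found \cite{CKPPPS,OAI}.

Theorem~\ref{thm:main} is the counterpart of Janda's comparison for
Frobenius manifolds that need not come from a CohFT. The ideal
generated by Pixton's relations and the Hodge classes is the smallest
one modulo which the formula is holomorphic and single-valued on all
generically semisimple monogenic Frobenius manifolds. One contractible
manifold of dimension two already requires all of it. By
Corollary~\ref{cor:rels}, the same ideal contains every relation
obtained by degenerating semisimple CohFTs to a monogenic one, over a
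base with arbitrary singularities.

The results have two limitations. We do not know whether the monogenic
hypothesis can be removed. We also prove nothing about the
completeness of the Faber--Zagier relations on $M_g$, for which see
\cite{Pi26}.

\subsection*{Plan of the paper}

Section~\ref{sec:frob} constructs the deformations of monogenic
Frobenius manifolds. Sections~\ref{sec:def} and~\ref{sec:reconstr}
introduce the ideals and state the results we cite. The main theorems
are formulated in Section~\ref{sec:taut}. Theorem~\ref{thm:ext} is
proved in Sections~\ref{sec:local} and~\ref{sec:global}, and
Theorem~\ref{thm:main} in Section~\ref{sec:nec}. After an example in
Section~\ref{sec:ex}, Section~\ref{sec:other} treats polynomiality and
arbitrary degenerations.

\section{Frobenius manifolds}
\label{sec:frob}

\subsection{Definition and basic properties}

Fix a complex vector space $V$ of dimension $N$ with a nondegenerate
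symmetric form $\eta$. Write $\partial_v$ for the derivative along
$v \in V$.

\begin{definition}
  A \emph{Frobenius structure} on an open set $U \subset V$ is a
  commutative associative product $\star_t$ on $V$, holomorphic in
  $t \in U$ and with constant unit $\one$, such that the operators
  $v \star_t$ are self-adjoint and
  \begin{equation}
    \label{eq:pot}
    \partial_v (w \star) = \partial_w (v \star)
    \qquad (v, w \in V).
  \end{equation}
  A \emph{Frobenius manifold} is a connected complex manifold with a
  flat metric and a product that has this form in flat coordinates.
  A \emph{family} over a complex manifold $S$ is a Frobenius structure
  whose product and unit depend holomorphically on $s \in S$. Its
  \emph{total space} is $S \times U$.
\end{definition}

Equation~\eqref{eq:pot} is equivalent to the local existence of a
potential.

\begin{definition}
  A point $p$ is \emph{monogenic} if some $x \in V$ generates the
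  unital algebra $(V, \star_p)$. A family is monogenic if all its
  points are.
\end{definition}

The element $x$ is a generator if and only if
$\det(\one, x, \dotsc, x^{N-1}) \ne 0$, so the condition is open.
Equivalently, $(V, \star_p)$ is a product of algebras $\CC[y]/(y^k)$.
Every Frobenius algebra of dimension at most three has this form: the
only other local algebra of such dimension is $\CC[y,y']/(y,y')^2$,
whose socle has dimension two.

\subsection{Discriminant and folds}

For a basis $e_\alpha$ of $V$, put
\begin{equation*}
  \delta = \det\bigl(\tr(e_\alpha \star e_\beta \,\star)\bigr).
\end{equation*}
A point is semisimple if and only if $\delta \ne 0$ there. A family is
\emph{generically semisimple} if such points are dense in its total
space. If $x$ is a local holomorphic field of generators, the basis
$\one, x, \dotsc, x^{N-1}$ shows that $\delta$ is a unit times the
discriminant of the characteristic polynomial of $x \star$.

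\begin{definition}
  A \emph{fold} is a monogenic point at which $\delta = 0$ and
  $\partial_v \delta \ne 0$ for some $v \in V$.
\end{definition}

\begin{lemma}
  \label{lem:fold}
  A fold of a Frobenius manifold is a smooth point of the
  discriminant, of type $I_2(3) \times A_1^{N-2}$.
\end{lemma}
\begin{proof}
  At a fold, the characteristic polynomial of a generator is a smooth
  point of the hypersurface of monic polynomials with a multiple root.
  It therefore has one double root and $N - 2$ simple roots. By
  \cite[Theorems~2.11 and~4.7]{He}, the germ of the multiplication has
  type $I_2(m) \times A_1^{N-2}$ for some $m$. On $I_2(m)$ we have
  $\partial_t \star \partial_t = t^{m-2} \one$, so $\delta$ vanishes
  to order $m - 2$. Hence $m = 3$.
\end{proof}

\subsection{Deformations}

Let $\fs$ be the space of self-adjoint endomorphisms of $V$. Given
$\one \in V$, let $\fs^\circ \subset \fs$ be the open set of those $X$
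for which $\one$ is a cyclic vector. For $X \in \fs^\circ$ and
$v \in V$, let $Y_v = Y_v(X)$ be the unique element of $\CC[X]$ with
$Y_v \one = v$. It is self-adjoint, linear in $v$, and a regular
function of $(\one, X)$. We have $Y_\one = \Id$ and $Y_{X\one} = X$.

The next lemma says that a monogenic Frobenius structure can be built
from one arbitrary matrix function of one variable. The argument
follows \cite{HM}.

\begin{lemma}
  \label{lem:unfold}
  Let $X(\tau)$ be a germ at $\tau = 0$ of a holomorphic function with
  values in $\fs^\circ$.
  \begin{enumerate}
  \item There is a unique holomorphic germ $X(\tau, t)$ on
    $(\CC \times V, 0)$ with values in $\fs^\circ$ such that
    \begin{equation}
      \label{eq:unfold}
      X(\tau, 0) = X(\tau), \qquad
      \partial_v X = \partial_\tau \bigl(Y_v(X)\bigr)
      \quad (v \in V).
    \end{equation}
    It depends holomorphically on parameters if $X(\tau)$ and $\one$
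    do.
  \item The formula $v \star_t w = Y_v(X(0,t))\, w$ defines a
    monogenic Frobenius structure near $0 \in V$.
  \item If $X(\tau) = x \star_{\tau x}$ for a given Frobenius
    structure and a generator $x$ at $0$, then (2) returns the given
    structure.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider the ring of regular functions on $\fs^\circ$ with the
  formal $\tau$-derivatives of $X$ adjoined. Let $D_v$ be the
  derivation that commutes with $\partial_\tau$ and satisfies
  $D_v X = \partial_\tau Y_v$. Applying $D_v$ to $[X, Y_w] = 0$ gives
  \begin{equation*}
    [\partial_\tau Y_v, Y_w] + [X, D_v Y_w] = 0.
  \end{equation*}
  Subtract the same equation with $v$ and $w$ exchanged. For
  $Z = D_v Y_w - D_w Y_v$ we obtain
  \begin{equation*}
    [X, Z] = -\partial_\tau [Y_v, Y_w] = 0.
  \end{equation*}
  Also $Z\one = 0$, since $Y_v \one$ and $Y_w \one$ are constant. As
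  $\one$ is cyclic for $X$, it follows that
  \begin{equation}
    \label{eq:closed}
    D_v Y_w = D_w Y_v.
  \end{equation}
  Thus $[D_v, D_w] X = \partial_\tau Z = 0$, and the $D_v$ commute.
  The series $\exp(D_t) X$, evaluated on $X(\tau)$, is then the unique
  formal solution of \eqref{eq:unfold}.

  For convergence, introduce a scalar $\sigma$. The series
  $\widetilde X = X(\tau, \sigma t)$ solves
  \begin{equation*}
    \partial_\sigma \widetilde X
    = \partial_\tau \bigl(Y_t(\widetilde X)\bigr),
    \qquad \widetilde X|_{\sigma = 0} = X(\tau).
  \end{equation*}
  By the Cauchy--Kovalevskaya theorem it converges near the origin,
  jointly in $\sigma$, $\tau$, $t$ and the parameters. Fixing a small
  $\sigma \ne 0$ proves (1).

  The map $v \mapsto Y_v$ identifies $V$ with $\CC[X]$, and $\star$ is
  the product carried over from $\CC[X]$. It is therefore commutative,
  associative and monogenic, with unit $\one$. Its multiplication
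  operators are self-adjoint, and \eqref{eq:closed} gives
  \eqref{eq:pot}. This proves (2).

  In the situation of (3), put $X(\tau, t) = x \star_{t + \tau x}$.
  Then $Y_v(X) = v \star_{t + \tau x}$, and \eqref{eq:unfold} is the
  case $w = x$ of \eqref{eq:pot}. Uniqueness gives the claim.
\end{proof}

Let $F$ be a family over $S$, let $(s_0, p)$ be a monogenic point, and
let $x$ be a generator there. Translate so that $p = 0$. For
$b = (b_0, b_1)$ in a small neighborhood $B$ of $0 \in \fs^2$, apply
Lemma~\ref{lem:unfold} to
\begin{equation}
  \label{eq:plus}
  X_{s,b}(\tau) = x \star_{s, \tau x} {} + b_0 + \tau b_1.
\end{equation}
We obtain a germ $F^+$ of a monogenic family over $S \times B$. Its
restriction to $b = 0$ is $F$. For fixed $p$ and $x$, the construction
commutes with pullback along holomorphic maps to $S$.

\begin{proposition}
  \label{prop:codim}
  The family $F^+$ is generically semisimple. Outside an analytic
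  subset of codimension at least two in its total space, every point
  is semisimple or a fold.
\end{proposition}
\begin{proof}
  We may assume $N \ge 2$. Let $\chi \colon \fs \to \CC^N$ be the
  characteristic polynomial. It is a submersion on $\fs^\circ$.
  Indeed, using power sums as coordinates on $\CC^N$, its differential
  at $X$ has components $A \mapsto k \tr(X^{k-1} A)$ for
  $1 \le k \le N$. These are independent because the $X^{k-1}$ are
  independent elements of $\fs$ and the trace form on $\fs$ is
  nondegenerate.

  On the total space of $F^+$, consider the map
  \begin{equation*}
    \Pi = \bigl(\chi(X), \partial_\tau \chi(X)\bigr)\big|_{\tau = 0}
    \in \CC^N \times \CC^N.
  \end{equation*}
  At the base point, its derivative with respect to $(b_0, b_1)$ is
  block triangular, and both diagonal blocks are $d\chi$. So $\Pi$ is
  a submersion near that point. In particular, semisimple points are
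  dense.

  The subset
  \begin{equation*}
    W = \{(P, \dot P) : \disc(P) = 0,\ d\disc_P(\dot P) = 0\}
  \end{equation*}
  has codimension at least two. Over a smooth point of the reduced
  hypersurface $\disc = 0$ its fiber is a hyperplane, and the singular
  points have codimension at least two in $\CC^N$. Hence
  $\Pi^{-1}(W)$ has codimension at least two.

  Take a non-semisimple point outside $\Pi^{-1}(W)$, and let
  $v = X\one$ and $w = (\partial_\tau X)\one$ be the values at this
  point. Differentiating $X = Y_{X\one}(X)$ and using
  \eqref{eq:unfold} gives
  \begin{equation*}
    \partial_\tau X = \partial_v X + Y_w
  \end{equation*}
  there. Since $Y_w$ is a polynomial in $X$, the operator
  $X + \varepsilon Y_w$ has a multiple eigenvalue for every
  $\varepsilon$. Thus
  $\partial_v \disc \chi(X) = \partial_\tau \disc \chi(X) \ne 0$, and
  the point is a fold.
\end{proof}

\section{Cohomological Field Theories}

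\subsection{Definitions}
\label{sec:def}

Let $\cS_{g,n}$ be the strata algebra over $\CC$ \cite{GP,Pi}. It is
the finite-dimensional graded algebra spanned by stable graphs
decorated with $\kappa$- and $\psi$-classes. It surjects onto the
tautological ring $RH^*(\Mbar_{g,n})$, compatibly with the gluing and
forgetful maps.

\begin{definition}
  A \emph{tautological ideal} is a system of graded $S_n$-invariant
  ideals $\cI_{g,n} \subset \cS_{g,n}$ preserved by pushforward along
  the forgetful and gluing maps. For a gluing map with two factors,
  only one of the two classes is required to lie in $\cI$.
\end{definition}

Let $\cP$ be the tautological ideal of Pixton's $3$-spin relations
\cite{Pi,PPZ}. Let $\cH$ be the smallest tautological ideal containing,
for all odd $j$ and all $(g,n)$, the element
\begin{equation*}
  \mu_j = \kappa_j - \sum_{i=1}^n \psi_i^j
  + \frac12 \sum_\xi \xi_*
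  \frac{(\psi')^j + (\psi'')^j}{\psi' + \psi''}.
\end{equation*}
Here $\xi$ runs over the gluing maps of one node with ordered
branches. Set
\begin{equation*}
  \cQ_{g,n} = \cS_{g,n}/(\cP_{g,n} + \cH_{g,n}).
\end{equation*}

By Mumford's formula \cite{Mu}, the image of $\mu_j$ is a nonzero
multiple of $\operatorname{ch}_j$ of the Hodge bundle, and the Chern
characters of positive even degree vanish. So the image $J_{g,n}$ of
$\cH_{g,n}$ in $RH^*(\Mbar_{g,n})$ is spanned by the classes
\begin{equation*}
  \xi_{\Gamma *}\bigl(\alpha \cdot \lambda_i^{(v)}\bigr),
  \qquad i \ge 1,
\end{equation*}
where $v$ is a vertex of a stable graph $\Gamma$ and $\alpha$ is
tautological on $\Mbar_\Gamma$.

The system $J$ is also preserved by pullback. The Hodge bundle is
compatible with forgetful maps, and its total Chern class restricts on
a stratum to the product of those of the vertices. The claim then
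follows from the formula for intersecting strata
\cite[Appendix~A]{GP}. The axioms of a CohFT therefore make sense in
the rings $RH^*(\Mbar_{g,n})/J_{g,n}$.

\begin{definition}
  \label{def:cohft}
  A \emph{CohFT over} a Frobenius manifold $M$ is a system of
  holomorphic sections $\Omega_{g,n}$ of
  $H^*(\Mbar_{g,n}) \otimes (T^*M)^{\otimes n}$ with the following
  properties. At every point they satisfy the symmetry, gluing and
  unit axioms of \cite{KM,PPZ}. For flat vector fields,
  \begin{align*}
    \Omega_{0,3}(v_1, v_2, v_3) &= \eta(v_1 \star v_2, v_3), \\
    \partial_v \Omega_{g,n}(v_1, \dotsc, v_n)
    &= \pi_* \Omega_{g,n+1}(v_1, \dotsc, v_n, v),
  \end{align*}
  where $\pi$ forgets the last marking. A \emph{CohFT modulo Hodge
    classes} is defined in the same way with values in
  $RH^*(\Mbar_{g,n})/J_{g,n}$.
\end{definition}

Locally, a CohFT over $M$ is a convergent CohFT in the sense of
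\cite{Ja}.

\begin{remark}
  Since $J_{0,n} = 0$, nothing is lost in genus zero. The quotient
  also retains classes on the locus of smooth curves. For $n = 0$ it
  surjects onto $RH^*(M_g)/(\kappa_1, \kappa_3, \dotsc)$, which agrees
  with the polynomial ring $\CC[\kappa_2, \kappa_4, \dotsc]$ in the
  stable range \cite{Bo}.
\end{remark}

\subsection{Reconstruction}
\label{sec:reconstr}

A series $R(z) = \Id + R_1 z + \dotsb$ of endomorphisms of $V$ is
\emph{symplectic} if $R(z) R^*(-z) = \Id$. Such series act on CohFTs
with unit by a sum over stable graphs \cite[Section~2]{PPZ}. The
vertices carry the given theory, the legs carry $R^{-1}(\psi)$, and
the edges carry
\begin{equation*}
  \frac{\eta^{-1} - (R^{-1}(\psi') \otimes R^{-1}(\psi''))\,\eta^{-1}}
  {\psi' + \psi''}.
\end{equation*}
Each vertex also has any number of unordered extra markings, which
carry $\psi(\Id - R^{-1}(\psi))\one$ and are forgotten. This is a left
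group action. As in \cite[Sections~3.3 and~3.5]{Ja}, we perform it in
the strata algebra. It preserves congruences modulo any tautological
ideal, since it only multiplies by $\psi$-classes and pushes forward.

Let $\omega$ be the topological field theory of the tangent algebra.
Near a semisimple point, let $\epsilon_i = \partial/\partial u_i$ be
the idempotents and put $\Delta_i = \eta(\epsilon_i,\epsilon_i)^{-1}$.
Let $\mathbf u = \diag(u_i)$, and let $\Psi$ be the matrix with
columns $\Delta_i^{1/2} \epsilon_i$. In the basis given by these
columns, consider the equation
\begin{equation}
  \label{eq:flat}
  [R, d\mathbf u] + z \Psi^{-1} d(\Psi R) = 0.
\end{equation}
It says that $S = \Psi R\, e^{\mathbf u/z}$ satisfies
$z \partial_v S = v \star S$.

\begin{theorem}[Givental \cite{Gi1,Gi2}, Teleman \cite{Te}]
  \label{thm:GT}
  Near a semisimple point, \eqref{eq:flat} has a symplectic solution.
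  It is unique up to right multiplication by a constant matrix
  \begin{equation}
    \label{eq:const}
    C(z) = \diag_i \Bigl(\exp \sum_{j \text{ odd}} a_{i,j} z^j\Bigr).
  \end{equation}
  The CohFTs over the Frobenius manifold near this point are exactly
  the images in cohomology of the resulting theories $R\omega$. The
  same holds over a formal neighborhood.
\end{theorem}

The solution is found recursively. Equation~\eqref{eq:flat} gives the
off-diagonal entries of $R_{k+1}$ in terms of $R_k$, and then the
differentials of its diagonal entries. The symplectic condition fixes
the integration constants in even order. We can fix the others by
making the diagonal entries of odd order vanish at a chosen point.
With this normalization $R$ is holomorphic in families. Moreover, each
$R_k$ at the chosen point is an algebraic function of the unit and of
finitely many Taylor coefficients of the product.

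We use the results of \cite{Ja} only for $m = 3$. By
Lemma~\ref{lem:fold} they apply at folds.

\begin{theorem}[{Janda \cite[Theorems~3.3.6 and~3.4.1]{Ja}}]
  \label{thm:janda}
  A fold has a neighborhood $U$ with a symplectic solution $R$ of
  \eqref{eq:flat} on its semisimple part such that the following
  holds. The class of $R\omega$ modulo a tautological ideal $\cI$
  extends holomorphically to $U$ if and only if $\cI \supset \cP$.
\end{theorem}

It is well known that the constants \eqref{eq:const} insert Hodge
classes \cite{Gi1,Te}. We need this in the following form.

\begin{lemma}
  \label{lem:hodge}
  The class of $R\omega$ modulo $\cH$ does not depend on the choice of
  the symplectic solution $R$.
\end{lemma}
\begin{proof}
  The theory $\omega$ is a direct sum of theories $\omega_i$ of rank
  one, and $C$ acts on each summand separately. In rank one, the
  infinitesimal action of $z^j$ has vertex term $\kappa_j$, leg terms
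  $-\psi_i^j$ and edge term
  $((\psi')^j + (\psi'')^j)/(\psi' + \psi'')$. By the gluing and unit
  axioms, it is multiplication by $\mu_j$. Hence
  \begin{equation}
    \label{eq:twist}
    C\omega = \bigoplus_i \omega_i \cdot
    \exp\Bigl(\sum_{j \text{ odd}} a_{i,j}\, \mu_j\Bigr).
  \end{equation}
  Thus $C\omega \equiv \omega$, and
  $(RC)\omega = R(C\omega) \equiv R\omega$ modulo $\cH$.
\end{proof}

On the semisimple locus of any family we therefore have single-valued
holomorphic functions
\begin{equation*}
  \Omega^{\mathrm{ss}}_{g,n} = [(R\omega)_{g,n}]
  \in \cQ_{g,n} \otimes (V^*)^{\otimes n}.
\end{equation*}
They are compatible with pullback of families.

\subsection{Relations in the tautological ring}
\label{sec:taut}

We can now state the two main theorems.

\begin{theorem}
  \label{thm:ext}
  To each Frobenius manifold $M$ that is monogenic outside an analytic
  subset of codimension at least two, one can assign holomorphic
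  sections $\Omega^M_{g,n}$ of $\cQ_{g,n} \otimes (T^*M)^{\otimes n}$
  with the following properties.
  \begin{enumerate}
  \item At semisimple points, $\Omega^M = \Omega^{\mathrm{ss}}$.
  \item The value at a point depends only on the germ of $M$ there,
    and is holomorphic on the total space of every monogenic family.
  \item The image of $\Omega^M$ in $RH^*/J$ is a CohFT modulo Hodge
    classes over $M$.
  \end{enumerate}
  Properties (1) and (2) determine the assignment uniquely.
\end{theorem}

\begin{definition}
  A generically semisimple Frobenius manifold $M$ \emph{extends
    modulo} a tautological ideal $\cI$ if there is a symplectic
  solution $R$ near some semisimple point such that the classes of all
  $(R\omega)_{g,n}$ modulo $\cI$ continue to single-valued holomorphic
  sections on $M$.
\end{definition}

For a holomorphic function $f(t)$, let $M_f$ be the two-dimensional
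Frobenius manifold with flat coordinates $t_0, t$, unit
$\partial_{t_0}$, and
\begin{equation*}
  \eta = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
  \qquad \partial_t \star \partial_t = f(t)\, \partial_{t_0}.
\end{equation*}
These manifolds are the ones considered in \cite[Section~3.7.2]{Ja}.

\begin{theorem}
  \label{thm:main}
  For a tautological ideal $\cI$, the following are equivalent.
  \begin{enumerate}
  \item Every generically semisimple Frobenius manifold that is
    monogenic outside codimension two extends modulo $\cI$.
  \item The manifold $M_f$ for $f = (t-1)(t-4)/t^2$ on the half plane
    $\operatorname{Re} t > 0$ extends modulo $\cI$.
  \item $\cI \supset \cP + \cH$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Pixton's relations hold in Chow \cite{Ja17}. The sections $\Omega^M$
  therefore also give classes in the tautological Chow ring modulo
  Hodge classes.
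\end{remark}

\subsection{Local extension}
\label{sec:local}

\begin{proposition}
  \label{prop:local}
  For every generically semisimple monogenic family, the functions
  $\Omega^{\mathrm{ss}}_{g,n}$ extend holomorphically to the total
  space.
\end{proposition}
\begin{proof}
  The statement is local. Call the family $F$, choose a point and a
  generator, and form $F^+$. It suffices to treat $F^+$, since the
  restriction to $b = 0$ of an extension on $F^+$ is an extension on
  $F$.

  Let $q$ be a fold of $F^+$, and choose $v \in V$ with
  $\partial_v \delta(q) \ne 0$. Near $q$, use coordinates
  $(\delta, y)$ in which the functions $y$ are constant along the
  direction $v$. Shrink so that all points with $\delta = 0$ are
  folds. There is a Laurent expansion
  \begin{equation*}
    \Omega^{\mathrm{ss}}_{g,n} = \sum_{k \in \mathbb Z} c_k(y)\, \delta^k
  \end{equation*}
  with holomorphic coefficients. A disc on which $y$ is constant lies
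  in a single Frobenius manifold of the family and meets its
  discriminant at a fold. By Theorem~\ref{thm:janda} and
  Lemma~\ref{lem:hodge}, the restriction of
  $\Omega^{\mathrm{ss}}_{g,n}$ to this disc is holomorphic. So
  $c_k(y) = 0$ for every $k < 0$ and every $y$. Notice that the
  integration constants in Theorem~\ref{thm:janda} may be chosen
  separately on each disc.

  By Proposition~\ref{prop:codim}, the function
  $\Omega^{\mathrm{ss}}_{g,n}$ is now holomorphic outside an analytic
  subset of codimension at least two. The total space of $F^+$ is a
  complex manifold, so the function extends over this subset.
\end{proof}

\subsection{Global extension}
\label{sec:global}

We prove Theorem~\ref{thm:ext}. For a generically semisimple monogenic
family $G$, write $\Omega^G$ for the extension given by
Proposition~\ref{prop:local}. If a pullback of $G$ is again
generically semisimple, then its extension is the pullback of
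$\Omega^G$, because the two agree on a dense set.

Let $F$ be any monogenic family, possibly nowhere semisimple. Choose a
point $q$ and a generator there, and define near $q$
\begin{equation*}
  \Omega^F = \Omega^{F^+}\big|_{b = 0}.
\end{equation*}

\begin{lemma}
  \label{lem:indep}
  If, near $q$, the family $F$ is a pullback of a generically
  semisimple monogenic family $G$, then $\Omega^F$ is the pullback of
  $\Omega^G$.
\end{lemma}
\begin{proof}
  Form $G^+$ at the image of $q$ with the same generator. Both $F^+$
  and $G$ are generically semisimple pullbacks of $G^+$. Hence
  $\Omega^{F^+}$ and $\Omega^G$ are pullbacks of $\Omega^{G^+}$. The
  two resulting maps from $F$ to $G^+$ coincide.
\end{proof}

Take for $G$ the family $F^+$ built from another point and another
generator. The lemma shows that the local definitions agree on
overlaps. The construction also commutes with pullback of families and
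with changes of flat coordinates. So the value at a point depends only
on the germ of the Frobenius manifold through it.

This defines $\Omega^M$ on the monogenic locus of $M$, with properties
(1) and (2). It extends uniquely over the remaining subset, which has
codimension at least two. If this subset contains a semisimple point,
property (1) holds there by continuity. Uniqueness of the assignment
follows because every monogenic germ lies in a generically semisimple
monogenic family.

Each condition in Definition~\ref{def:cohft} is an identity between
holomorphic functions and their derivatives along $V$. By
Theorem~\ref{thm:GT} it holds in $RH^*/J$ on the semisimple locus of
$F^+$. It therefore holds on all of $F^+$, then on the monogenic locus
of $M$, and finally on $M$. This proves (3) and completes the proof of
Theorem~\ref{thm:ext}. \qed

\subsection{Necessity of the relations}
\label{sec:nec}

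We prove Theorem~\ref{thm:main}. Theorem~\ref{thm:ext} shows that (3)
implies (1). Since $M_f$ is monogenic, (1) implies (2). To show that
(2) implies (3), we compute a monodromy of $R$.

Let $f \not\equiv 0$ be arbitrary for the moment. Work on $t_0 = 0$
and write a dot for $\partial_t$. The idempotents of $M_f$ are
$\epsilon_\pm = \frac12 \partial_{t_0} \pm \frac1{2\sqrt f}\partial_t$,
so
\begin{equation*}
  \Delta_\pm = \pm 2\sqrt f, \qquad \dot u_\pm = \pm\sqrt f.
\end{equation*}
A column of $\Psi R\, e^{\mathbf u/z}$ has the form $(z\dot s, s)$
with $z^2 \ddot s = f s$. We use the classical WKB form of its
solutions. There is a unique series $P = \sqrt f + O(z^2)$, even in
$z$, with
\begin{equation}
  \label{eq:wkb}
  P^2 = f + z^2 \Bigl(\frac{\ddot P}{2P} - \frac{3\dot P^2}{4P^2}\Bigr).
\end{equation}
Substitution shows that
\begin{equation}
  \label{eq:sol}
  s_\pm = K_\pm(z)\, e^{u_\pm/z}\, P^{-1/2}
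  \exp\Bigl(\pm\frac1z \int (P - \sqrt f)\, dt\Bigr)
\end{equation}
solves $z^2 \ddot s = f s$ for any $K_\pm \in \CC[[z]]$. These are all
solutions of the form $e^{u_\pm/z}$ times a power series in $z$, since
each coefficient is determined up to one integration constant.

Now let $f = (t-1)(t-4)/t^2$. Let $\ell$ be a counterclockwise loop
around $[1,4]$ in the right half plane.

\begin{lemma}
  \label{lem:mono}
  Continuation along $\ell$ replaces $R$ by
  $R \cdot \diag(e^{c(z)}, e^{-c(z)})$, where
  \begin{equation*}
    c(z) = \frac{2\pi i}{z}\Bigl(\sqrt{4 + z^2/4} - 2\Bigr)
    = 4\pi i \sum_{k \ge 1} \binom{1/2}{k} \frac{z^{2k-1}}{16^k}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Choose the branch of $\sqrt f$ outside $[1,4]$ that tends to $1$ at
  infinity. The coefficients of $P$ are single-valued and holomorphic
  outside $[1,4] \cup \{0\}$. By \eqref{eq:wkb}, those of
  $P - \sqrt f$ are $O(t^{-3})$ at infinity.

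  Near $0$, put $P = \rho/t$ and $w = t\dot\rho/\rho$. Then
  \eqref{eq:wkb} becomes
  \begin{equation*}
    \rho^2 = (t-1)(t-4)
    + z^2 \Bigl(\frac{t\dot w}{2} + \frac{1 - w^2}{4}\Bigr).
  \end{equation*}
  By induction the coefficients of $\rho$ are holomorphic at $0$.
  Therefore $w(0) = 0$ and, for our branch,
  $\rho(0) = -\sqrt{4 + z^2/4}$. The residue theorem outside $\ell$
  gives
  \begin{equation*}
    \oint_\ell (P - \sqrt f)\, dt
    = 2\pi i \Bigl(\sqrt{4 + z^2/4} - 2\Bigr) = z\, c(z).
  \end{equation*}

  The function $f$ has two zeros inside $\ell$, so $P^{-1/2}$ changes
  sign. By \eqref{eq:sol}, the columns of $\Psi R$ are multiplied by
  $-e^{\pm c(z)}$. The matrix $\Psi$ also changes sign, because both
  $\Delta_\pm^{1/2}$ do. The signs cancel.
\end{proof}

Assume (2). The semisimple locus of $M_f$ is connected, and $R$
continues along every path in it. Modulo $\cI$, every continuation of
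$R\omega$ equals the same holomorphic section. With
$C = \diag(e^{c}, e^{-c})$, Lemma~\ref{lem:mono} thus gives
$(RC)\omega \equiv R\omega$. Acting by $R^{-1}$ gives
$C\omega \equiv \omega$.

For $n \ge 1$, insert $\epsilon_+$ at all markings. By
\eqref{eq:twist},
\begin{equation*}
  \exp\Bigl(\sum_{j \text{ odd}} c_j\, \mu_j\Bigr) \equiv 1
  \pmod{\cI_{g,n}},
\end{equation*}
where $c(z) = \sum c_j z^j$. Take the logarithm, which is a finite
sum, and use that $\cI$ is graded. Since $c_j \ne 0$ for every odd
$j$, we get $\mu_j \in \cI_{g,n}$. The dilaton identity
$\pi_*(\psi_1 \mu_j) = (2g-2)\mu_j$ gives the same for $n = 0$. Hence
$\cI \supset \cH$.

By Lemma~\ref{lem:hodge}, the class of $R\omega$ modulo $\cI$ is now
independent of the integration constants. Choose them as in
Theorem~\ref{thm:janda} near a point with $t = 1$, which is a fold.
The class is holomorphic there by assumption, so $\cI \supset \cP$.
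This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{An example}
\label{sec:ex}

We make $\Omega^{M_f}$ explicit on the moduli space of smooth curves,
in the ring $RH^*(M_g)/(\kappa_1, \kappa_3, \dotsc)$. Only the graph
without edges contributes. It gives
\begin{equation*}
  \sum_\pm \Delta_\pm^{g-1} \exp\Bigl(\sum_k x_{\pm,k}\, \kappa_k\Bigr),
\end{equation*}
where $\exp(-\sum_k x_{\pm,k} z^k)$ is the coefficient of
$\epsilon_\pm$ in $R^{-1}(z)\one$.

By the symplectic condition, this coefficient is obtained from
$s_\pm e^{-u_\pm/z}$ by changing the sign of $z$ and normalizing the
constant term to $1$. The same condition makes $K_\pm(z) K_\pm(-z)$
constant. So the coefficients of even index are the same for both
signs, and \eqref{eq:sol} gives
\begin{equation*}
  \sum_{k \ge 1} x_{2k} z^{2k} = \frac12 \log\frac{P}{\sqrt f},
  \qquad x_2 = \frac{4 f \ddot f - 5 \dot f^2}{64 f^3}.
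\end{equation*}
The class vanishes for even $g$. For odd $g \ge 3$ it equals
\begin{equation}
  \label{eq:example}
  2^g f^{(g-1)/2} \exp\Bigl(\sum_{k \ge 1} x_{2k}\, \kappa_{2k}\Bigr).
\end{equation}

By Theorem~\ref{thm:ext}, this is holomorphic at a zero of $f$ of any
order. For $g = 3$ and $g = 5$, the part of degree two recovers the
known fact that $\kappa_2$ is a multiple of $\kappa_1^2$. For $g = 7$,
the part of degree two is
\begin{equation*}
  2\,(4 f \ddot f - 5 \dot f^2)\, \kappa_2.
\end{equation*}

The theorem applies in particular to $f = t^{m-2}$ with $m > 3$ and to
$f = t(t^2 - 1)$. These are the local and the global cases in which a
CohFT is shown not to exist in \cite[Theorem~2.2.2 and
Section~3.7.2]{Ja}.

\subsection{Relations from other degenerations}
\label{sec:other}

Let $x$ be a generator at a point $p$, and expand
\begin{equation*}
  x \star_{p + \tau x} = \sum_{k \ge 0} X_k \tau^k.
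\end{equation*}
The entries of the $X_k$ are genus zero correlators:
\begin{equation*}
  \eta(X_k v, w) = \frac1{k!} \int_{\Mbar_{0,k+3}}
  \Omega_{0,k+3}(v, w, x, \dotsc, x).
\end{equation*}
This formula defines the $X_k$ for any CohFT with unit, convergent or
not. Put $D = \det(\one, X_0\one, \dotsc, X_0^{N-1}\one)$.

\begin{theorem}
  \label{thm:poly}
  Fix $(V, \eta)$ and $(g,n)$. There are an integer $r$ and a
  polynomial $\Phi_{g,n}$ in $D^{-1}$ and the entries of
  $\one, X_0, \dotsc, X_r$, with coefficients in
  $\cQ_{g,n} \otimes (V^*)^{\otimes n}$, such that
  \begin{equation*}
    \Omega^M_{g,n}(p) = \Phi_{g,n}(\one, X_0, \dotsc, X_r)
  \end{equation*}
  for every monogenic germ $(M,p)$ and every generator $x$. The same
  polynomial gives the class of $(R\omega)_{g,n}$ for every semisimple
  CohFT with unit on $(V, \eta)$.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:unfold} to an arbitrary
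  $X(\tau) = \sum X_k \tau^k$. Each Taylor coefficient of the
  resulting product is a regular function of $\one$ and finitely many
  $X_k$ on the locus $D \ne 0$. By the discussion after
  Theorem~\ref{thm:GT}, there is an $r$ such that
  $\Omega^{\mathrm{ss}}_{g,n}(0)$, where defined, is an algebraic
  function of $\one, X_0, \dotsc, X_r$ alone.

  Let $Z$ be the smooth affine variety $D \ne 0$ in
  $V \times \fs^{r+1}$. The polynomials $\sum_{k \le r} X_k \tau^k$
  give a germ of a monogenic family at each point of $Z$. By
  Theorem~\ref{thm:ext}, our algebraic function extends to a
  single-valued holomorphic function on $Z$. The graph of each of its
  components is an irreducible analytic component of an algebraic
  hypersurface in $Z \times \CC$, and so is algebraic. It projects
  bijectively to the normal variety $Z$. The function is therefore
  regular, and we call it $\Phi_{g,n}$.

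  The asserted equality holds at semisimple points by construction.
  For any other monogenic germ, it follows by letting $b \to 0$
  through semisimple members of \eqref{eq:plus}. Finally, the formal
  Frobenius manifold of a semisimple CohFT is obtained from its series
  $X(\tau)$ by the formal part of Lemma~\ref{lem:unfold}. The formal
  case of Theorem~\ref{thm:GT} then gives the last claim.
\end{proof}

Consider a holomorphic family of CohFTs with unit on $(V, \eta)$ over
a reduced complex space $T$, semisimple on a dense open subset. The
image of $R\omega$ in cohomology is holomorphic on $T$. Its singular
part in the strata algebra therefore yields tautological relations,
obtained by applying linear forms that vanish on holomorphic
functions, as in \cite[Section~3.3]{Ja}.

\begin{corollary}
  \label{cor:rels}
  At a point of $T$ where the Frobenius algebra is monogenic, all
  relations obtained in this way lie in $\cP + \cH$.
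\end{corollary}
\begin{proof}
  Choose a generator at the point. The unit, the $X_k$ and $D^{-1}$
  are holomorphic nearby. By Theorem~\ref{thm:poly}, so is $R\omega$
  modulo $\cP + \cH$.
\end{proof}

Here $T$ need not be normal, the discriminant may vanish to any order,
and the limiting theory may be nowhere semisimple.

\begin{thebibliography}{99}

\bibitem{Bo}
S.~Boldsen, \emph{Improved homological stability for the mapping class
  group with integral or twisted coefficients}, Math. Z. 270 (2012).

\bibitem{CKPPPS}
S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton and
J.~Schmitt, \emph{A new tautological relation on
  $\overline{\mathcal M}_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem{CI}
T.~Coates and H.~Iritani, \emph{On the convergence of Gromov--Witten
  potentials and Givental's formula}, Michigan Math. J. 64 (2015).

\bibitem{Du}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture
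Notes in Math. 1620, Springer, 1996.

\bibitem{GJ}
D.~Genlik and F.~Janda, \emph{From $3$-spin to negative $r$-spin:
  limits of cohomological field theories and tautological relations},
arXiv:2609.36509.

\bibitem{Gi1}
A.~Givental, \emph{Semisimple Frobenius structures at higher genus},
Int. Math. Res. Not. 2001, no.~23.

\bibitem{Gi2}
A.~Givental, \emph{Gromov--Witten invariants and quantization of
  quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{GP}
T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological
  classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem{He}
C.~Hertling, \emph{Frobenius manifolds and moduli spaces for
  singularities}, Cambridge Tracts in Math. 151, 2002.

\bibitem{HM}
C.~Hertling and Yu.~Manin, \emph{Unfoldings of meromorphic connections
  and a construction of Frobenius manifolds}, in: Frobenius manifolds,
Aspects Math. E36, Vieweg, 2004.

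\bibitem{Ja17}
F.~Janda, \emph{Relations on $\overline M_{g,n}$ via equivariant
  Gromov--Witten theory of $\mathbb P^1$}, Algebr. Geom. 4 (2017).

\bibitem{Ja}
F.~Janda, \emph{Frobenius manifolds near the discriminant and
  relations in the tautological ring}, Lett. Math. Phys. 108 (2018),
arXiv:1505.03419.

\bibitem{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum
  cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem{Mi}
T.~Milanov, \emph{Analyticity of the total ancestor potential in
  singularity theory}, Adv. Math. 255 (2014), arXiv:1303.3103.

\bibitem{Mu}
D.~Mumford, \emph{Towards an enumerative geometry of the moduli space
  of curves}, in: Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem{OAI}
OpenAI, \emph{A high-arity counterexample to Pixton completeness in
  Chow}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{PPZ}
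R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Relations on
  $\overline M_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28
(2015).

\bibitem{Pi}
A.~Pixton, \emph{Conjectural relations in the tautological ring of
  $\overline M_{g,n}$}, arXiv:1207.1918.

\bibitem{Pi26}
A.~Pixton, \emph{The tautological ring of $\mathcal M_{25}$ is not
  Gorenstein}, arXiv:2609.15949.

\bibitem{Te}
C.~Teleman, \emph{The structure of 2D semi-simple field theories},
Invent. Math. 188 (2012).

\end{thebibliography}

\end{document}
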